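\documentclass{epl}

\title{Universal scaling and bounded aging at the jamming transition of lattice gases under gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Scaling at the jamming transition}
\institute{}

\newcommand{\rhor}{\rho_{\scriptscriptstyle\rm R}}
\newcommand{\rhoc}{\rho_{\rm c}}
\newcommand{\wres}{w_{\scriptscriptstyle\rm R}}
\newcommand{\gc}{\gamma_{\rm c}}
\newcommand{\tw}{t_{\rm w}}
\newcommand{\kf}{k_{\rm f}}
\newcommand{\xf}{x_{\rm f}}
\newcommand{\Nf}{N_{\rm f}}

\begin{document}

\maketitle

\begin{abstract}
We determine rigorously the long-time behavior of the non-linear diffusion equation for a kinetic lattice gas under gravity, at its jamming transition and on both sides of it. A single argument covers power-law mobilities with exponent $\phi>2$ and the Vogel-Fulcher law. Near the bottom of the column the density converges to a unique crossover function, which depends on the mobility only through $\phi$. At the transition the missing mass decays as $t^{-2/(\phi-2)}$, or as $1/\ln^2 t$ in the Vogel-Fulcher case. We also obtain the exact amplitude of the diverging relaxation time, and the density and current of the jammed phase with error bounds. In the jammed layers the mean-square displacement is bounded. For the Vogel-Fulcher law it is proportional to $1/\ln \tw-1/\ln t$, which corrects the earlier prediction $\ln(t/\tw)$.
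\end{abstract}

A gently tapped powder keeps settling over many decades of time~\cite{Knight}, because each gain in density removes free volume that the grains need in order to move~\cite{BoGe}. Lattice gases with kinetic constraints~\cite{KA} isolate this mechanism, and they display slow compaction and aging both without gravity~\cite{PeSe} and with it~\cite{SeAr,Se}. Levin, Arenzon and Sellitto~\cite{LAS} described the gravity-driven case by a diffusion equation whose mobility vanishes at a threshold density, and located its jamming transition. For a power-law mobility with exponent $\phi=3.1$ they found numerically that the relaxation time diverges with exponent $\phi-2$. In the jammed phase they dropped the diffusive term and used a scaling ansatz. This gave power-law compaction with super-aging or, for a Vogel-Fulcher mobility, logarithmic compaction with simple aging. The layers above the jammed region were later treated in a linear approximation~\cite{ALS}.

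Equations of the same type govern sedimentation~\cite{Kynch} and the drainage of soils~\cite{Richards} and foams, and similarity solutions are known for the last of these~\cite{Koehler}. Existence and long-time convergence have recently been proved for general drift-diffusion equations with a vanishing mobility~\cite{CFG,FJ}. To our knowledge, however, the dynamics at the jamming transition, and the crossover from it to either phase, have not been determined.

In this paper we solve that problem for the full equation. The main result, Eq.~(\ref{main}), is convergence to a unique scaling function, for a class of mobilities that contains the power law with $\phi>2$ and the Vogel-Fulcher law. It gives the critical compaction laws, and it shows that the bottom of the jammed phase relaxes with an exponent different from that of the bulk. On the way we prove the compaction laws and the exponent $\phi-2$ of ref.~\cite{LAS}, and supply amplitudes and error bounds. The Vogel-Fulcher aging law of ref.~\cite{LAS}, and the weak ergodicity breaking inferred from it, turn out not to hold. The method is comparison with travelling waves, a classical tool for viscous conservation laws~\cite{IlOl}, applied here to a sequence of slower and slower waves.

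\section{The model}

The column $0\le z\le H$ is closed at the bottom, and its top is held at a density $\rhor$ below the threshold $\rhoc<1$. The density obeys~\cite{LAS}
\begin{equation}
\label{rho}
\partial_t\rho=\partial_z\left\{\Gamma(\rho)\left[\partial_z\ln\frac{\rho}{1-\rho}+\gamma\right]\right\},
\end{equation}
where $1/\gamma$ is the gravitational length. With $\Delta=1-\rho/\rhoc$, the power-law mobility is $\Gamma=\rho\Delta^\phi$ and the Vogel-Fulcher mobility is $\Gamma=\rho\,{\rm e}^{-a/\Delta}$.

From now on lengths are measured in units of $1/\gamma$ and times in units of $1/\gamma^2$, and we write $x=\gamma z$, $L=\gamma H$. As the unknown we take the distance of the chemical potential from its threshold value,
\[
w=\ln\frac{\rhoc(1-\rho)}{\rho(1-\rhoc)} .
\]
Let $\theta(w)=\rhoc-\rho$ be the free volume, $\chi(w)=\theta'(w)=\rho(1-\rho)$, and $K(w)=\Gamma(\rho)$. Then
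\begin{equation}
\label{pde}
\partial_t\theta(w)+\partial_x q=0,\qquad q=K(w)(1-\partial_x w),\qquad q(0,t)=0,\quad w(L,t)=\wres .
\end{equation}
The transition is at $\gc=\wres/H$. The stationary profile is $w_\infty=(x-x_0)_+$, where $x_0=L-\wres=(\gamma-\gc)H$ and $y_+=\max(y,0)$. We denote by $M(t)=\int_0^L[\theta(w)-\theta(w_\infty)]\,dx$ the mass still missing from the column, and by $Q(t)=q(L,t)=-dM/dt$ the current entering it.

A mobility defines a length, a speed and a time at each value of $w$,
\begin{equation}
\sigma=\frac{K}{K'},\qquad c=\frac{K'}{\chi},\qquad T=\frac{\sigma}{c}=\frac{\chi\sigma^2}{K}.
\end{equation}
We assume only that $K$ is smooth and positive for $w>0$, and that
\begin{equation}
\label{class}
\sigma(w)\to0^+,\qquad \sigma'(w)\to1/\phi\qquad(w\to0),\qquad 2<\phi\le\infty .
\end{equation}
This is the von Mises condition of extreme-value theory~\cite{dHF}. For the two mobilities above, $1/\sigma$ equals $\chi(\phi/\theta-1/\rho)$ and $\chi(a\rhoc/\theta^2-1/\rho)$. Both therefore satisfy Eq.~(\ref{class}), the Vogel-Fulcher law with $\phi=\infty$.

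We study compaction from a loose state. The initial density is continuous and positive, equals $\rhor$ at the top, and nowhere exceeds the equilibrium profile of some weaker field $\gamma_{\rm i}$, with $0\le\gamma_{\rm i}<\min(\gamma,\gc)$. The letter $C$ denotes positive constants that may change from line to line. They do not depend on position, time or the levels $k,v$ used below, and they are uniform for $\gamma$ in a compact interval above $\gamma_{\rm i}$, which may contain $\gc$. We write $A\simeq B$ if $A/B\to1$, and $A\asymp B$ if $1/C\le A/B\le C$.

Three consequences of Eq.~(\ref{class}) will be needed. First, as $w\to0$,
\begin{equation}
\label{logder}
\sigma(\ln K)'=1,\qquad \sigma(\ln c)'\to1-1/\phi,\qquad \sigma(\ln T)'\to-(1-2/\phi).
\end{equation}
Fix $p$ with $2<p<\phi$. On a small interval $(0,w_1]$, with $w_1<\wres$, we have $|\sigma'|\le1/p$ and $\sigma\le w/p$. There $K$ and $c$ increase from zero and $T$ decreases from infinity. Second, integration of $\sigma'$ and then of $1/\sigma$ gives
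\begin{equation}
\label{E}
\lim_{k\to0}\frac{K(k+\sigma(k)u)}{K(k)}=E(u)\equiv\left(1+\frac u\phi\right)^{\phi},
\end{equation}
locally uniformly in $u>-\phi$ and with two derivatives. For $\phi=\infty$, $E={\rm e}^u$. Third, integration of $\sigma'\le1/p$ gives
\begin{equation}
\label{growth}
K(v)\ge C^{-1}K(k)\left[1+\frac{v-k}{\sigma(k)}\right]^p,\qquad k\le v\le\wres,\quad 0<k\le k_1,
\end{equation}
where $k_1\le w_1/2$ is a small fixed level. For $v>w_1$ this follows from the case $v=w_1$ by changing $C$.

While $w$ stays in a compact subset of $(0,\infty)$, Eq.~(\ref{pde}) is uniformly parabolic. It then has a unique solution, which is classical for $t>0$ and obeys the Schauder estimates and the comparison principle~\cite{Lieb}. In particular, a solution of the differential equation that lies above $w$ initially and at the upper boundary stays above $w$ if its current at $x=0$ is non-negative. The same holds with all inequalities reversed. We show below that $w$ never reaches zero.

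\section{High-temperature phase, $\gamma<\gc$}

Put $\epsilon=-x_0=(\gc-\gamma)H$. Linearization about $w_\infty=x+\epsilon$ gives $\chi\,\partial_t h=\partial_x(K\partial_x h)$ for the deviation $h$, with $\partial_xh(0)=h(L)=0$ and coefficients evaluated at $w_\infty$. The relaxation time $\tau$ of the slowest mode is the largest eigenvalue of the Green kernel
\[
\sqrt{\chi(x+\epsilon)\chi(x'+\epsilon)}\int_{\max(x,x')}^L\frac{dy}{K(y+\epsilon)} .
\]
Set $x=\sigma(\epsilon)\xi$ and divide the operator by $T(\epsilon)$. As $\epsilon\to0$, Eq.~(\ref{E}) shows that its kernel tends to $\int_{\max(\xi,\xi')}^\infty du/E(u)$. By Eq.~(\ref{growth}) the kernel is bounded by $C[1+\max(\xi,\xi')]^{1-p}$, which is square integrable because $p>2$. The operators thus converge in Hilbert-Schmidt norm, and their largest eigenvalues converge.

If $f$ is an eigenfunction of the limit with eigenvalue $1/\lambda$, its primitive $g=\int_0^\xi f$ satisfies $g''+\lambda g/E=0$ and $g(0)=g'(\infty)=0$, and conversely. The condition at infinity selects
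\[
g=\left(1+\frac\xi\phi\right)^{1/2}J_\nu\!\left(\frac{2\sqrt\lambda}{1-2/\phi}\left(1+\frac\xi\phi\right)^{1-\phi/2}\right),\qquad \nu=\frac1{\phi-2},
\]
or $g=J_0(2\sqrt\lambda\,{\rm e}^{-\xi/2})$ when $\phi=\infty$. With $j_\nu$ the first positive zero of the Bessel function $J_\nu$, the condition $g(0)=0$ gives
\begin{equation}
\label{tau}
\tau\simeq\frac{4\,T(\epsilon)}{(1-2/\phi)^2j_\nu^2}\qquad(\gamma\to\gc^-).
\end{equation}
For the power law and the Vogel-Fulcher law this reads, respectively,
\[
\tau\simeq\frac{4(1-\rhoc)^{1-\phi}}{(\phi-2)^2j_\nu^2}\,\epsilon^{-(\phi-2)},\qquad
\tau\simeq\frac{4\,\Delta_0^4\,{\rm e}^{a/\Delta_0}}{j_0^2\,a^2(1-\rhoc)},
\]
where $\Delta_0$ is the equilibrium value of $\Delta$ at the bottom.

The restriction $\phi>2$ is sharp. For a power law with $0<\phi\le2$ we have $K(x+\epsilon)\ge x^2/C$. Hardy's inequality $\int h^2\le4\int x^2h'^2$, valid when $h(L)=0$, then shows that $\tau$ stays bounded at the transition.

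\section{Travelling waves}

To go beyond the linear regime we need bounds that hold uniformly through the transition. For a small level $k$ consider the tangent to the graph of $K$ against $\theta$, and the gap above it,
\[
q_k(v)=K(k)+c(k)[\theta(v)-\theta(k)],\qquad D_k(v)=K(v)-q_k(v).
\]
A profile $W(x-c(k)t)$ with $W'=D_k(W)/K(W)$ carries the current $q_k(W)$ and solves the differential equation exactly. Since $D_k(v)=\int_k^v\chi(v')[c(v')-c(k)]\,dv'$, the gap is positive on $(0,w_1]$ except at $v=k$. It is also positive from $w_1$ up to any fixed level if $k$ is small, because $q_k\to0$ as $k\to0$. There are thus two increasing waves: a \emph{lower} one with $W<k$ and an \emph{upper} one with $W>k$.

For $|v-k|\le\frac32\sigma(k)$, the functions $\sigma$, $K$, $c$ and $T$ vary by bounded factors, and Eq.~(\ref{logder}) gives
\begin{equation}
\label{gap}
D_k(v)\asymp K(k)\,d^2,\qquad d=(v-k)/\sigma(k).
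\end{equation}
The ratio $q_k/K$ decreases on $(k,w_1]$. Indeed, its derivative has the sign of $c(k)K-q_kc$, which vanishes at $v=k$ and has derivative $-q_kc'<0$. On $[w_1,\wres]$ the ratio is below $1/2$ if $k_1$ is small. Hence $D_k\ge K/C$ for $d\ge1$.

In the upper wave the level $v$ sits at the height $y+v-I_k(v)$, where the position $y$ advances at speed $c(k)$ and $I_k(v)=\int_v^{\wres}(q_k/D_k)\,dv'$. Equations~(\ref{growth}) and (\ref{gap}), with $q_k\le CK(k)(1+d)$, yield
\begin{equation}
\label{I}
0\le I_k(v)\le C\sigma(k)\max(1,1/d),\qquad k<v\le\wres .
\end{equation}

We begin with positivity. Take $k\le\min w(\cdot,0)$, and start the lower wave with the level $k-\frac54\sigma(k)$ at $x=0$. At and below that level $q_k\le0$, so the current of the wave at the bottom is never positive, and the wave stays below $w$. (On a compact time interval the comparison is needed only where the wave exceeds half the minimum of $w$.) By Eq.~(\ref{gap}), the level $k-\frac32\sigma(k)$ starts at least $\sigma(k)/C$ below the bottom. Therefore
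\begin{equation}
\label{pos}
w(x,t)\ge k-{\textstyle\frac32}\sigma(k)\ge k/4\qquad\mbox{for } t\le T(k)/C .
\end{equation}
Now $T(k)\to\infty$ as $k\to0$, and $w$ is bounded above by a stationary solution $x+{\rm const}$. The solution therefore exists and is positive at all times.

Next we remove the dependence on the initial state. Looseness means that $w(x,0)\ge w_{\rm i}(x)\equiv\wres-(\gamma_{\rm i}/\gamma)(L-x)>0$. Choose $k$ so small that the upper wave is defined up to the level $L+\max w(\cdot,0)$, and that $q_k<(1-\gamma_{\rm i}/\gamma)K$ on the range of $w_{\rm i}$. Start this wave with the level $\max w(\cdot,0)$ at $x=0$. It stays above $w$ until its level $\wres$ reaches the top, which takes a bounded time $t_0$. At that moment it equals $w_{\rm i}$ at $x=L$ and is steeper than $w_{\rm i}$ wherever the two meet, so it lies below $w_{\rm i}$. Thus $w(\cdot,t_0)\le w_{\rm i}\le\wres$. The same wave bounds the reference solution $w^*$ that starts from the uniform state $w^*=\wres$, and comparison gives
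\begin{equation}
\label{shift}
w^*(x,t+t_0)\le w(x,t)\le w^*(x,t-t_0)\qquad(t\ge t_0).
\end{equation}
The same inequalities hold for $M$, and also for $Q$, because the three profiles agree at $x=L$. A bounded shift of time affects none of the asymptotic results below, so we now take $w=w^*$.

The constant $\wres$ is an upper barrier. Comparing $w$ with its translates in $t$ and in $x$ then gives, in this order,
\begin{equation}
\label{mono}
\partial_tw\le0,\qquad \partial_xq\ge0,\qquad q\ge0,\qquad 0\le\partial_xw\le1 .
\end{equation}
Consequently $w\ge x-x_0$, $q\le K(w)$, and $Q$ is non-increasing. Let $X(v,t)\le(x_0+v)_+$ be the thickness of the region where $w<v$.

The key step is to show that, for $0<k\le k_1$, $k\ge-x_0$ and $t\ge C_1T(k)$,
\begin{equation}
\label{upper}
X(v,t)\ge v+\min\{x_0,\;c(k)t-k-C_1\sigma(k)\}-I_k(v),\qquad k<v<\wres .
\end{equation}
An upper wave that lies above $w$ stays above it while its position advances up to $y=x_0$. It may be stopped at any point, since $\partial_tw\le0$. It is therefore enough to prove that, at time $C_1T(k)$, the wave $k$ with $y=-k$ lies above $w$.

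For $k_1/2\le k\le k_1$, start at $t=0$ from $y=-\wres$. The wave arrives within a time $\wres/c(k_1/2)$, which proves the claim for large $C_1$. For smaller $k$, put $k'=k+\sigma(k)$ and suppose that the claim holds for $k'$. At time $C_1T(k')$ the wave $k$ with $y=-k-C_2\sigma(k)$ then lies above $w$, for a constant $C_2$ independent of $C_1$. For $v\ge k'+\sigma(k')$ this follows from Eq.~(\ref{I}) for $k'$, and for smaller $v$ it follows from $y+v\le0$. The new wave reaches $y=-k$ after a further time $C_2T(k)$. By Eq.~(\ref{logder}), $T(k')\le rT(k)$ with a fixed $r<1$, so the claim holds for $k$ if $C_1\ge C_2/(1-r)$. Any $k$ is carried into $[k_1/2,k_1]$ by finitely many steps $k\to k'$, and Eq.~(\ref{upper}) follows.

The two waves now locate every small level to within a diffusion length. For all $t>0$ and $v\le k_1/4$,
\begin{equation}
\label{level}
\left|X(v,t)-\min\{(x_0+v)_+,\;tc(v)\}\right|\le C\sqrt{tK(v)} .
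\end{equation}
To see this, put $n=t/T(v)$ and $\sigma=\sigma(v)$, so that $tc(v)=n\sigma$ and $\sqrt{tK(v)}\asymp\sigma\sqrt n$. For $n\ge1$, the lower wave with $k=v+\sigma/\sqrt n$ gives $X\le tc(k)+C\sigma\sqrt n\le tc(v)+C\sigma\sqrt n$. The value $n=1$ also covers $1/C\le n\le1$, because $X$ increases with time. For smaller $n$, Eq.~(\ref{pos}) gives $X=0$. The lower bound on $X$ is trivial for bounded $n$. For large $n$ it follows from Eqs.~(\ref{I}) and (\ref{upper}) with $k=v-\sigma/\sqrt n$, unless $k<-x_0$. In that case $(x_0+v)_+\le\sigma$ and the bound is again trivial.

Finally we control the layers above. Let $0<k\le k_1$ and $k\ge-x_0$. From $q\le Q$, $w\ge x-x_0$ and Eq.~(\ref{growth}) we have, for $x\ge x_0+k$,
\begin{equation}
\label{tail}
0\le w-(x-x_0)=\int_x^L\frac{q\,dx'}{K(w)}\le C\sigma(k)\frac{Q(t)}{K(k)}\left[1+\frac{x-x_0-k}{\sigma(k)}\right]^{1-p}.
\end{equation}
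The excess free volume above $x_0+k$ is thus at most $CT(k)Q(t)$. We claim that
\begin{equation}
\label{crude}
w(x_0+k,t)\le k+C\sigma(k),\quad Q(t)\le C_4K(k)\qquad\mbox{for } t\ge t_k\equiv C_3T(k)+\frac{x_0+k}{c(k)} .
\end{equation}
The first inequality follows from Eqs.~(\ref{I}) and (\ref{upper}), already with $C_1$ in place of $C_3$, and it implies $q(x_0+k,t)\le CK(k)$. The second holds for $k\ge k_1/2$ because $Q\le M(0)/t$. For smaller $k$ we use the same induction as before. Take $rC_3\ge C_1$ and $t_1=(rC_3+1)T(k)+(x_0+k)/c(k)\ge t_{k'}$. The balance of free volume above $x_0+k$ gives
\[
(t_k-t_1)\,Q(t_k)\le C(t_k-t_1)K(k)+CT(k)\,Q(t_1).
\]
Here $Q(t_1)\le C_4K(k')\le CC_4K(k)$ and $t_k-t_1=[(1-r)C_3-1]T(k)$. Choosing first $C_3$ and then $C_4$ large closes the induction.

\section{Low-temperature dynamics, $\gamma\ge\gc$}

For $x_0\ge0$ and large $t$, define the level $\kf$ and the height $\xf$ of the compaction front, and the profile $R$ below it, by
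\[
t\,c(\kf)=x_0+\kf\equiv\xf,\qquad c(R(x,t))=x/t\quad(0<x\le\xf).
\]
The small root $\kf$ is unique, since $c(k)/(x_0+k)$ increases from zero by Eq.~(\ref{logder}). The function $R$ is the rarefaction wave of refs.~\cite{Kynch,LAS}. Its accuracy is governed by the P\'eclet number $N=x/\sigma(R)=t/T(R)$, whose value at the front we call $\Nf$. We assume in this section that $N$ and $\Nf$ exceed a large constant. At fixed $\gamma>\gc$ and $x>0$ both tend to infinity.

For $v\le\kf$, Eq.~(\ref{level}) says that $X=tc(v)$ with a relative error of order $[T(v)/t]^{1/2}$. Changing $v$ from $R$ by $\delta\sigma(R)$ changes $tc(v)$ by an amount $\asymp\delta x$. Let $\delta$ be a large multiple of $N^{-1/2}$. Then $X(R-\delta\sigma,t)<x$, and $X(R+\delta\sigma,t)>x$ provided that $R+\delta\sigma\le\kf$. Since $xN^{-1/2}\asymp\sqrt{tK(R)}\le C\xf\Nf^{-1/2}$, this proviso fails only close to the front. Thus $|w-R|\le C\sigma(R)N^{-1/2}$, or
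\begin{equation}
\label{bulk}
K(w)=K(R)\left[1+O(N^{-1/2})\right]\qquad\mbox{for } x\le(1-C\Nf^{-1/2})\,\xf .
\end{equation}

The current can be found as well. The levels $R-2\delta\sigma$ and $R-\delta\sigma$ lie below $x$ and are at least $\delta x/C$ apart, so $\partial_xw\le C/N$ at some point between them. As $q$ increases with height,
\begin{equation}
\label{qlow}
q(x,t)\ge K(R)\,(1-CN^{-1/2}),\qquad x\le\xf .
\end{equation}
For an upper bound put $\eta=\Nf^{-1/4}$, $t_1=(1-\eta)t$ and $x_1=(1-C_5\eta^2)\xf$, with $C_5$ large, and write $\sigma=\sigma(\kf)$. The mass entering the column between $t_1$ and $t$ is at least $\eta tQ(t)$. It is the sum of three terms.

(i) The free volume crossing $x_1$. Equation~(\ref{level}) at time $t_1$ gives $w(x_1,t_1)\le\kf+C\eta\sigma$. This term is therefore at most $\eta tK(\kf)(1+C\eta)$.

(ii) The free volume lost above $\xf$. Apply Eq.~(\ref{crude}) at $k=\kf+A\sigma$, with $A$ fixed so that $c(k)\ge4c(\kf)$. Then $t_k\le(C_3+A)T(\kf)+t/4\le t_1$, so that $Q(t_1)\le CK(\kf)$ and $w(\xf,t_1)\le\kf+C\sigma$. By Eq.~(\ref{tail}) this term is at most $CT(\kf)K(\kf)=C\eta^4tK(\kf)$.

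(iii) The free volume lost between $x_1$ and $\xf$. There $|w-\kf|\le C\sigma$ throughout the time interval, by (ii) and the bound $w\ge R-\delta\sigma(R)$. This term is at most $C\eta^2\xf\sigma\le C\eta^2tK(\kf)$.

Dividing by $\eta t$ and using Eq.~(\ref{qlow}) at the front, we obtain
\begin{equation}
\label{Q}
Q(t)=K(\kf)\left[1+O(\Nf^{-1/4})\right].
\end{equation}
The same estimate holds for $q$ at every $x\ge\xf$. When $\Nf\to\infty$, the equality in Eq.~(\ref{tail}) therefore gives, at fixed $x_0<x<L$,
\begin{equation}
\label{top}
\rho_\infty(x)-\rho(x,t)\simeq Q(t)\,\chi(x-x_0)\int_{x-x_0}^{\wres}\frac{dv}{K(v)} .
\end{equation}

For the power law $c\simeq\phi\Delta^{\phi-1}$. At fixed $0<x<x_0$ we recover the law $\Delta\simeq(x/\phi t)^{1/(\phi-1)}$ proposed in ref.~\cite{LAS}, with $Q\simeq\rhoc(x_0/\phi t)^{\phi/(\phi-1)}$. For the Vogel-Fulcher law $c\simeq a\Delta^{-2}{\rm e}^{-a/\Delta}$, and
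\begin{equation}
\label{VF}
\frac a\Delta=\ln\frac{t}{ax}+2\ln\ln t+o(1),\qquad
\Gamma\simeq\frac{\rhoc\,a\,x}{t\ln^2t},\qquad Q\simeq\frac{\rhoc\,a\,x_0}{t\ln^2t}.
\end{equation}
The upper layers thus relax as $1/(t\ln^2t)$, faster than the $1/t$ of ref.~\cite{ALS}.

The term $2\ln\ln t$ is a small correction to the density, but it decides the aging behavior. As in ref.~\cite{LAS}, we take for the mean-square displacement at height $x$ the integrated mobility, $B(t,\tw)=\int_{\tw}^t\Gamma[\rho(x,t')]\,dt'$. The profile $R$ satisfies $\partial_t\theta(R)+\partial_xK(R)=0$. For $0<x<x_0$, Eq.~(\ref{bulk}) therefore gives
\begin{equation}
\label{B}
B(t,\tw)\simeq\int_0^x\left[\theta(R(x',\tw))-\theta(R(x',t))\right]dx'
\end{equation}
as $\tw\to\infty$, uniformly in $\tw<t\le\infty$. For every mobility in the class~(\ref{class}), the displacement saturates at the free volume left below the layer. For the power law,
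\[
B(t,\tw)\simeq\rhoc(\phi-1)(x/\phi)^{\mu}\left(\tw^{1-\mu}-t^{1-\mu}\right),\qquad \mu=\frac{\phi}{\phi-1},
\]
which confirms the super-aging of ref.~\cite{LAS}. For the Vogel-Fulcher law, however,
\begin{equation}
\label{BVF}
B(t,\tw)\simeq\rhoc\,a\,x\left(\frac1{\ln\tw}-\frac1{\ln t}\right).
\end{equation}
This is proportional to $\ln(t/\tw)$ only while $\ln(t/\tw)\ll\ln\tw$, and then with an amplitude that vanishes as $1/\ln^2\tw$. The limit $B(\infty,\tw)$ is finite, whereas ref.~\cite{LAS} predicted a divergence. It is approached as a function of $\ln t/\ln\tw$, the variable of activated aging.

\section{Critical dynamics}

The P\'eclet number is of order one in a layer at the bottom of the column. For finite $\phi$ and $\gamma=\gc$ it is of order one up to the front, so that diffusion cannot be neglected anywhere. Define the level $\kappa(t)$ of this layer, its thickness $\ell(t)$ and a scaling variable $s_t$ by
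\[
T(\kappa)=t,\qquad \ell=\sigma(\kappa),\qquad s_t=(x_0+\kappa)/\ell .
\]
Our main result is the following. Let $t\to\infty$, with $\gamma$ fixed or varying, in such a way that $s_t\to s\in(-\infty,\infty]$. Then, for every mobility in the class~(\ref{class}) and every loose initial state,
\begin{equation}
\label{main}
\frac{w(\ell\xi,\,t\hat t\,)-\kappa}{\ell}\;\longrightarrow\;u_s(\xi,\hat t\,),
\end{equation}
locally uniformly in $\xi\ge0$ and $\hat t>0$. Here $u_s>-\phi$ is the unique classical solution of
\begin{equation}
\label{limit}
\partial_{\hat t}u=\partial_\xi\left[E(u)(\partial_\xi u-1)\right],\qquad \partial_\xi u(0,\hat t\,)=1,\qquad u(0,0^+)=+\infty,
\end{equation}
that satisfies $\partial_{\hat t}u\le0$, $0\le\partial_\xi u\le1$ and, as $\xi\to\infty$,
\begin{equation}
\label{far}
u-\xi\to-s\quad(s<\infty),\qquad\qquad \hat t\,E'(u)/\xi\to1\quad(s=\infty).
\end{equation}
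This problem contains no parameters other than $\phi$ and $s$.

We first prove compactness. The left-hand side of Eq.~(\ref{main}) solves an equation whose coefficients tend to those of Eq.~(\ref{limit}), by Eq.~(\ref{E}). It has the required monotonicity by Eq.~(\ref{mono}). For a level $k=\kappa+\ell b$, the ratio $T(k)/t$ tends to $\hat T(b)=E(b)/E'(b)^2$, which decreases from infinity to zero on $b>-\phi$. Equation~(\ref{pos}) shows that, in the limit, $u\ge b$ whenever $\hat t\le\hat T(b)/C$. This keeps $u$ away from $-\phi$ and gives $u(0,0^+)=\infty$.

For finite $s$, the ratio $t_k/t$ tends to $C_3\hat T(b)+(s+b)/E'(b)$, which is smaller than any given $\hat t$ when $b$ is large. Equations~(\ref{tail}) and (\ref{crude}), with $\partial_\xi u\ge0$, then give
\begin{equation}
\label{dom}
0\le u-\xi+s_t\le C(s,\hat t\,)\,(1+\xi)^{1-p}
\end{equation}
for the rescaled solutions at large $t$. For $s=\infty$, Eq.~(\ref{level}) places the level $b$ at $\xi=\hat tE'(b)+O([\hat tE(b)]^{1/2})$, and $\sqrt{E(b)}/E'(b)\to0$ as $b\to\infty$. In both cases the rescaled solutions are locally bounded and their equations are locally uniformly parabolic. The Schauder estimates provide convergent subsequences, and every limit satisfies Eqs.~(\ref{limit}) and (\ref{far}).

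It remains to prove uniqueness. Let $u$ and $\tilde u$ be two solutions, and fix $\delta>0$ and $\hat t_1>0$. We compare $u(\xi,\hat t+\delta)$ with $\tilde u(\xi+\delta,\hat t\,)$ for $0\le\xi\le\Xi$ and $0<\hat t\le\hat t_1$. The second function has a non-negative current at $\xi=0$. It is also the larger one at $\xi=\Xi$, if $\Xi$ is large. For finite $s$ this holds because
\[
\tilde u(\Xi+\delta,\hat t\,)\ge\Xi+\delta-s>u(\Xi,\delta).
\]
For $s=\infty$, Eq.~(\ref{far}) gives $\tilde u(\Xi,m\delta/2)>u(\Xi,(m+1)\delta/2)$ for the finitely many integers $1\le m\le1+2\hat t_1/\delta$, and monotonicity covers the intermediate times. Finally, the second function is the larger one on all of $[0,\Xi]$ for small $\hat t$, since it diverges as $\hat t\to0$. The comparison principle gives $u(\xi,\hat t+\delta)\le\tilde u(\xi+\delta,\hat t\,)$. Letting $\delta\to0$ and exchanging the two solutions, we get $u=\tilde u$. Together with Eq.~(\ref{shift}), this proves Eq.~(\ref{main}).

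Consider now finite $\phi$. Since $\kappa/\ell\to\phi$, the transition corresponds to $s=\phi$, and any fixed $\gamma>\gc$ corresponds to $s=\infty$. For these two values the problem for $U=\phi+u$ is invariant under $U\to\lambda^{-1}U(\lambda\xi,\lambda^{2-\phi}\hat t\,)$. Uniqueness forces the self-similar form $U=\hat t^{-\nu}F(\xi\hat t^{\,\nu})$, with $\nu=1/(\phi-2)$ as before and
\begin{equation}
\label{F}
\left[(F/\phi)^\phi(1-F')\right]'=\nu\,(F-\zeta F'),\qquad F'(0)=1 .
\end{equation}
At the transition $F=F_{\rm c}$, with $F_{\rm c}(\zeta)-\zeta\to0$ at infinity. In the jammed phase $F=F_{\rm j}$, with $F_{\rm j}\simeq\phi\,\zeta^{1/(\phi-1)}$. The latter is the analogue of the free-drainage similarity solution for foams~\cite{Koehler}. For the power law,
\[
\ell(t)\simeq\left[\phi^\phi(1-\rhoc)^{\phi-1}\,t\right]^{-1/(\phi-2)} .
\]
The bound~(\ref{dom}) is integrable, so we may integrate Eq.~(\ref{main}) over the column. The critical compaction laws follow:
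\begin{eqnarray}
\Delta(\ell\zeta,t)&\simeq&(1-\rhoc)\,\ell\,F_{\rm c}(\zeta)\;\propto\;t^{-1/(\phi-2)},\label{crit1}\\
M(t)&\simeq&\rhoc(1-\rhoc)\,\ell^2\int_0^\infty\left[F_{\rm c}(\zeta)-\zeta\right]d\zeta\;\propto\;t^{-2/(\phi-2)}.\label{crit2}
\end{eqnarray}
The integral is positive, since $F_{\rm c}\ge\zeta$ and $F_{\rm c}(0)>0$. Because $s-\phi$ is the limit of $x_0/\ell$, the system leaves the critical regime at times of order $|\gamma-\gc|^{-(\phi-2)}$ on either side of the transition.

In the jammed phase Eq.~(\ref{crit1}) holds with $F_{\rm j}$ in place of $F_{\rm c}$. For every $\gamma\ge\gc$ the mobility at the bottom therefore decays as $t^{-\phi/(\phi-2)}$. The aging exponent there is $\mu=\phi/(\phi-2)$, larger than its bulk value $\phi/(\phi-1)$.

For $\phi=\infty$ the situation is different, because $\kappa/\ell\to\infty$. The transition itself then belongs to the jammed regime $s=\infty$. Substitution shows that $u_\infty=\ln[(1+\xi)/\hat t\,]$ satisfies all the conditions, so it is the scaling function. For the Vogel-Fulcher law and any $\gamma\ge\gc$ we find, at heights of order $\ell$,
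\begin{equation}
\Gamma\simeq\frac{\rhoc\,a\,(x+\ell)}{t\ln^2t},\qquad \ell\simeq\frac{a}{(1-\rhoc)\ln^2t}.
\end{equation}
At the bottom, $B$ is thus proportional to $1/\ln^3\tw-1/\ln^3t$. Moreover, $\Nf=\kf/\sigma(\kf)$ diverges at $\gamma=\gc$, so Eq.~(\ref{Q}) applies there, with $\xf=\kf\simeq a/[(1-\rhoc)\ln t]$. Using $K(\kf)=\chi\sigma\xf/t$ and integrating in time, we obtain the critical law
\begin{equation}
Q(t)\simeq\frac{\rhoc\,a^2}{(1-\rhoc)\,t\ln^3t},\qquad M(t)\simeq\frac{\rhoc\,a^2}{2(1-\rhoc)\ln^2t}.
\end{equation}

\section{Conclusions}

The slow dynamics of Eq.~(\ref{rho}) near its jamming transition is described by one family of scaling functions, labelled by the index $\phi$ of the mobility. The transition has its own compaction laws. For the Kob-Andersen value $\phi=3.1$, the missing mass decays as $t^{-1.82}$ at the transition, against $t^{-0.48}$ in the jammed phase. In both cases the free volume at the bottom decays as $t^{-0.91}$. For the Vogel-Fulcher law the mass decays as $1/\ln^2t$ at the transition and as $1/\ln t$ beyond it. In the bulk of the jammed phase, Eq.~(\ref{B}) ties the displacement to the free volume expelled, so no mobility in the class considered produces an unbounded displacement.

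These statements concern the continuum equation. On hypercubic lattices the Kob-Andersen model has no true threshold below full packing~\cite{TBF}, so they can describe it only over the range in which the fitted mobility is accurate. The non-linear dynamics for $\phi\le2$, where the relaxation time does not diverge, is not covered. Measurements resolved in height could test the theory, since the bulk exponent fixes both the bottom and the critical exponents with no further parameter.

\end{document}
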